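\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\co{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Uni}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\low}{bot}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{The Bott cofiber sequence in finite rank and the stable range
for simultaneous similarity in $\Uni(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
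Lawson identified the cofiber of the Bott map on the deformation
$K$-theory of a group $G$ with the group completion of the spaces
$\Hom(G,\Uni(n))/\Uni(n)$. For a class of groups including free groups
and orientable surface groups, we prove that the $n$th space alone
computes this cofiber through degree $3\log_2 n-O(1)$. This range is
optimal. For free groups we determine it exactly, by finding the
connectivity of $\SU(n)^k/\SU(n)$ for all $n$ and $k$. The rational
range, in contrast, is linear in $n$.
\end{abstract}

The isomorphism classes of $n$-dimensional unitary representations of
a finitely generated group $G$ form a compact space
\[
X(n)=\Hom(G,\Uni(n))/\Uni(n).
\]
This space is usually singular, and its homotopy groups are hard to
reach directly. They become accessible once all ranks are taken
together. Direct sum makes $\coprod X(n)$ an abelian monoid, with
associated spectrum $R[G]$, and Lawson \cite{lawson} proved that there
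is a cofiber sequence
\[
\Sigma^2\cK G\xrightarrow{\ \beta\ }\cK G\longrightarrow R[G],
\]
where $\cK G$ is unitary deformation $K$-theory and $\beta$ is the Bott
map. For the free group $F_k$, the space $X(n)$ is the space $X(n,k)$
of $k$-tuples of unitary matrices up to simultaneous similarity. Lawson
deduced that the eigenvalue map
\[
\phi_{n,k}\co X(n,k)\to[\Sym^n(S^1)]^k
\]
becomes an equivalence in the colimit over $n$. He left open whether
the homotopy groups of $X(n,k)$ stabilize.

The aim of this article is to prove both results at a fixed rank. For
$0<\epsilon\le1$, call $G$ {\em $\epsilon$-stable\/} if the pair
$(\Hom(G,\Uni(n)),\Hom(G,\Uni(n-1)))$ is $i$-connected whenever
$0\le i<\epsilon n$. Free groups, orientable surface groups, and their
free products are $1$-stable. For an $\epsilon$-stable group we show
(Theorem~\ref{thm:bott}) that
\[
\pi_iX(n)\cong\pi_i(\cK G/\beta)\qquad
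\text{for }1\le i\le 3\log_2(\epsilon n)-5.
\]

The logarithm cannot be avoided. The homotopy fiber of $\phi_{n,k}$ is
\[
SX(n,k)=\SU(n)^k/\SU(n),
\]
which is contractible if $n=1$, $k=1$, or $n=k=2$. In every other case
we show (Corollary~\ref{cor:exact}) that its first nonzero homotopy
group lies in degree exactly
\begin{equation}\label{eq:c}
c(n)=\begin{cases}
3i+3&\text{if }n=2^i,\\
3i+4&\text{if }2^i<n<3\cdot2^{i-1}\text{ and }n\ne17,\\
3i+5&\text{if }3\cdot2^{i-1}\le n<2^{i+1},\\
15&\text{if }n=17.
\end{cases}
\end{equation}
This comes from a calculation at each prime (Theorem~\ref{thm:free}).
The reduced mod $p$ homology of $SX(n,k)$ vanishes below degree
\begin{equation}\label{eq:cp}
c_p(n)=2+\min_{j\ge0}\Bigl(\lfloor n/p^j\rfloor+\lceil n/p^j\rceil
+j(2p-1)\Bigr),
\end{equation}
and the reduced rational homology vanishes below degree $2n+2$. For
$n,k\ge2$ both bounds are attained, except possibly when $k=2$ and
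$n\in\{2,4,6\}$.

The closest earlier result is the theorem of Florentino, Lawton, and
Ramras \cite{flr} that $\pi_2X(n,k)=0$. To our knowledge this was the
best connectivity statement available for general $n$ and $k$. Higher
homotopy groups of the smooth locus, which behave quite differently,
are computed in \cite{flr,glr}. Baird \cite{baird} found the Betti
numbers of $SX(2,k)$, and $SX(2,3)$ and $SX(3,2)$ are known to be
spheres \cite{fl}. Ramras and Stafa \cite{rs} proved homological
stability, with a linear range, for free abelian groups.

Our method is to filter $X(\infty)/X(n)$ according to the algebra
spanned by a group of symmetries of a representation. The filtration
quotients involve spaces $Q(a)$, independent of $G$, which record the
irreducible subgroups of $\Uni(a)$. As with the filtration quotients of
$ku$ studied by Arone and Lesh \cite{al}, only prime powers contribute.
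We prove that the homology of $Q(p^j)$ begins in degree $3+j(2p-1)$,
and this is the source of the logarithm.

\section{Definitions}\label{sec:def}

Unless stated otherwise, coefficients lie in a prime field $\mb F$ of
characteristic $p\ge0$. For a based space $Y$, let $\low Y$ be the least
$i$ with $\rH_i(Y)\ne0$, or $\infty$ if there is none. We write
$T^r=(S^1)^r$, and $Y_{hW}$ for based homotopy orbits. Subgroups of Lie
groups are closed.

Let $M_n=\Hom(G,\Uni(n))$. This is a compact real algebraic set, and
admits a $\Uni(n)$-CW structure \cite{parksuh}. The {\em support\/} of a
representation is the orthogonal complement of its invariant vectors.
Let $M_n^\circ\subset M_n$ be the open set of representations with
support $\mb C^n$. Adding trivial summands identifies $X(n)$ with the
part of $X(N)$ where the support has dimension at most $n$, and we put
$X(\infty)=\bigcup X(n)$.

For a family $\cP$ of subgroups of a compact Lie group $K$, the
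$K$-space $E\cP$ has contractible $H$-fixed points for $H\in\cP$, and no
$H$-fixed points otherwise. The cofiber of $E\cP_+\to S^0$ is denoted
$\wt E\cP$. We use three standard results.

\begin{itemize}
\item[(E)] For a $K$-CW complex $Z$, the space $Z/K$ is naturally
equivalent to the homotopy colimit of the functor $K/H\mapsto Z^H$ on
the topological orbit category, and likewise for based spaces
\cite{elmendorf}.

\item[(T)] For $H\subset K$ there is a natural transfer
$H^*(Z/H)\to H^*(Z/K)$, whose composite with the pullback is
multiplication by $\chi(K/H)$ on $H^*(Z/K)$. This is due to Oliver; see
\cite{lmm}.

\item[(L)] Let $\Pi_r$ be the lattice of partitions of
$\{1,\ldots,r\}$, with finest element $\hat0$ and coarsest element
$\hat1$. Let $P_\lambda$ be the nerve of $[\hat0,\lambda]$ modulo the
chains which omit $\hat0$ or $\lambda$, and put $P_r=P_{\hat1}$. Then
$P_\lambda$ is the smash product of the $P_{|B|}$ over the blocks $B$ of
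$\lambda$. It is equivalent to a wedge of spheres of dimension
$r-|\lambda|$, where $|\lambda|$ is the number of blocks. As a
$\Sigma_r$-module, $\rH^{r-1}(P_r)\cong\Lie(r)\otimes\sgn$, of dimension
$(r-1)!$ \cite{fresse2}. Moreover,
\[
L_r(V)=(\Lie(r)\otimes V^{\otimes r})^{\Sigma_r}
\]
is the degree $r$ part of the free Lie algebra on $V$ if $p=0$, and of
the free restricted Lie algebra if $p>0$ \cite{fresse1}.
\end{itemize}

In characteristic zero the dimension of $L_r(\mb F^k)$ is the Witt
number
\[
\ell_r(k)=\frac1r\sum_{d\mid r}\mu(d)k^{r/d}.
\]
In characteristic $p$ it is $\sum_{p^i\mid r}\ell_{r/p^i}(k)$.

A {\em type\/} is a finite multiset
$\tau=\{(a_1,d_1),\ldots,(a_r,d_r)\}$ of pairs of positive integers,
called sizes and multiplicities. It determines the algebra
\[
A_\tau=\prod_i\mathrm{End}(\mb C^{a_i}),\qquad\text{acting on }
\bigoplus_i\mb C^{a_i}\otimes\mb C^{d_i}.
\]
The {\em height\/} of $\tau$ is $\max a_i$ and its {\em weight\/} is
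$\sum a_id_i$. We order types first by height, then by weight, then by
$\dim A_\tau$, breaking ties arbitrarily. Write $[q,r]$ for the type
consisting of $r$ copies of $(q,1)$. It is the last type of height $q$
and weight $qr$. Write $[q,r]'$ for the result of adjoining one pair
$(1,1)$.

Let $\cP$ be the family of subgroups of $\Uni(A_\tau)=\prod\Uni(a_i)$
whose linear span is smaller than $A_\tau$, and define
\[
Q_\tau=\wt E\cP/\Uni(A_\tau).
\]
Put $Q(a;r)=Q_{[a,r]}$ and $Q(a)=Q(a;1)$, so that $Q(1)=S^0$. A subgroup
spans $A_\tau$ exactly when the $\mb C^{a_i}$ are irreducible and
pairwise nonisomorphic representations of it. Hence, if the size $a$
occurs in $r_a$ pairs of $\tau$,
\begin{equation}\label{eq:smash}
Q_\tau\simeq\bigwedge_{r_a>0}Q(a;r_a).
\end{equation}

\section{Representations without invariant vectors}

The following vanishing result is all that our lower bounds require of
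$G$. The stratification in the first part is the one underlying Miller's
splitting of $\Uni(d)$ \cite{miller}.

\begin{prop}\label{prop:van}
Let $\mathcal L$ be any local system on $M_d$.
\begin{enumerate}
\item If $G=F_k$, then $H^i_c(M_d^\circ;\mathcal L)=0$ for $i<d^2$.
\item If $G$ is $\epsilon$-stable, then
$H^i_c(M_d^\circ;\mathcal L)=0$ for $i<\epsilon d$.
\end{enumerate}
For $\prod M^\circ_{d_i}$ and a local system on $\prod M_{d_i}$, the same
holds with the sum of the bounds.
\end{prop}

\begin{proof}
For the first part, stratify $M_d^\circ\subset\Uni(d)^k$ by the ranks of
$A_1-I,\ldots,A_k-I$. Choose a homeomorphism
$\theta\co S^1\setminus\{1\}\to(0,\infty)$ and set $\theta(1)=0$. On a
stratum, the map $A_j\mapsto B_j=\theta(A_j)$ is a homeomorphism onto the
space of tuples of positive semidefinite matrices of the given ranks
whose sum $B$ is positive definite. The map
\[
(B_j)\mapsto\bigl(B,\,(B^{-1/2}B_jB^{-1/2})\bigr)
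\]
identifies this space with $\mb R^{d^2}\times Z$, where $Z$ consists of
the tuples with sum $I$. So each stratum has no compactly supported
cohomology below degree $d^2$, with any local coefficients. The long
exact sequences of the stratification give the claim.

For the second part we induct on $d$. By hypothesis, the group
$H_c^i(M_d\setminus M_{d-1};\mathcal L)=H^i(M_d,M_{d-1};\mathcal L)$
vanishes for $i<\epsilon d$. The complement of $M_d^\circ$ in
$M_d\setminus M_{d-1}$ consists of the representations whose support has
dimension $0<m<d$ and is not contained in $\mb C^{d-1}$. Stratify it by
the Schubert cell of the support. Each stratum has the form
$\mb C^e\times M_m^\circ$ with $e\ge d-m$, and on it $\mathcal L$ is
pulled back from $M_m$. Its compactly supported cohomology vanishes below
degree $2(d-m)+\epsilon m\ge\epsilon d$, and the claim follows.

The statement about products follows from the Leray spectral sequence
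with compact supports, projecting away one factor at a time.
\end{proof}

\section{Filtrations of the orbit spaces}

Fix $1\le n<N$ and a covering space $\wt X(N)\to X(N)$, possibly the
identity. Let $\wt X(n)$ be the preimage of $X(n)$. For a type $\tau$ of
weight $m\le N$, the representations on $\mb C^m$ which commute with
$A_\tau$ form a copy of $\prod M_{d_i}$. Pull the covering back to this
space, and collapse the part lying outside $\prod M_{d_i}^\circ$. Call
the result $Z_\tau$. Its reduced cohomology is
$H_c^*(\prod M^\circ_{d_i};\mathcal L)$, where $\mathcal L$ is the local
system of functions on the fibers of the covering, so
Proposition~\ref{prop:van} applies to it.

Let $W_\tau$ be the normalizer of $\Uni(A_\tau)$ in $\Uni(m)$, modulo
$\Uni(A_\tau)$. It acts on $Z_\tau$. It also acts on $Q_\tau$ if we
regard $\cP$ as a family of subgroups of the normalizer.

\begin{prop}\label{prop:filt}
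The space $\wt X(N)/\wt X(n)$ is weakly equivalent to a space with a
finite increasing filtration $\{\mathcal F_\tau\}$, indexed by the types
of weight in $(n,N]$, whose quotients are
\[
\mathcal F_\tau/\mathcal F_{<\tau}\simeq
Y_\tau:=(Z_\tau\wedge Q_\tau)_{hW_\tau}.
\]
In particular, $\low Y_\tau\ge\low Z_\tau+\low Q_\tau$.
\end{prop}

\begin{proof}
Let $U=\Uni(N)$, and let $\wt M$ be the $U$-space obtained by pulling the
covering back to $M_N$. If $H\subset U$ and $\rho\in\wt M^H$, then $H$
acts on the support of $\rho$. The dimensions and multiplicities of the
irreducible constituents of this action form the type of $(H,\rho)$.

For fixed $H$ the multiplicities are ranks of matrices depending
polynomially on the representation, so they can only drop under
specialization. A drop lowers the weight and does not raise the height.
Passing to a subgroup of $H$ preserves the weight, does not raise the
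height, and either preserves the algebra spanned or lowers its dimension.

It follows that the points of $\wt M^H$ whose type has weight at most
$n$, or is at most $\tau$, form a closed subfunctor of
$U/H\mapsto\wt M^H$. Let $\Phi_\tau$ be its quotient by the part of
weight at most $n$. All the inclusions involved cover inclusions of
compact algebraic sets, so they are objectwise cofibrations. Set
$\mathcal F_\tau=\hocolim\Phi_\tau$. By (E), the last stage is equivalent
to $\wt X(N)/\wt X(n)$.

Now fix $\tau$, of weight $m$. Let $K=\Uni(A_\tau)\times\Uni(N-m)$, and
let $K'$ be its normalizer in $\Uni(m)\times\Uni(N-m)$, so that
$K'/K=W_\tau$. Let $\cP$ be the family of subgroups of $K'$ which lie in
$K$ and whose image does not span $A_\tau$. Consider the $U$-map
\[
C_0=U_+\wedge_{K'}(Z_\tau\wedge E\cP_+)\longrightarrow
C_1=U_+\wedge_{K'}(Z_\tau\wedge (EW_\tau)_+).
\]
A point of $C_1^H$ other than the basepoint has the form $[g,\rho,e]$
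with $g^{-1}Hg\subset K$. The type of $(H,g\rho)$ is $\tau$ if $g^{-1}Hg$
spans $A_\tau$, and is earlier otherwise. Thus $[g,\rho,e]\mapsto g\rho$
defines a natural map
\begin{equation}\label{eq:comp}
\mathrm{cofiber}(C_0^H\to C_1^H)\longrightarrow
\Phi_\tau(U/H)/\Phi_{<\tau}(U/H).
\end{equation}

Representations of the compact group $H$ are locally constant up to
isomorphism, so the spanning condition on $gK'$ is open and closed. Over
the cosets where it fails, $C_0^H\to C_1^H$ is an equivalence. Over those
where it holds, $C_0^H$ is trivial. Every pair of type $\tau$ comes from
exactly one such coset, since $gK'$ is determined by the support together
with the algebra that $H$ spans on it. On this part, therefore,
\eqref{eq:comp} is the projection forgetting $e\in EW_\tau$, followed by
a homeomorphism. So \eqref{eq:comp} is a weak equivalence for every $H$.
By (E), $\mathcal F_\tau/\mathcal F_{<\tau}$ is the cofiber of
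$C_0/U\to C_1/U$, which is $Y_\tau$.
\end{proof}

For the identity covering we need two further properties of this
construction. It is natural for endomorphisms of $G$, since these can
only shrink supports. Also, each functor $\Phi$ in the proof has a
natural map $\Phi\to\Phi\wedge X(1)_+$, given by
$\rho\mapsto(\rho,\det\rho)$. The reduced cohomology of every subquotient
is thus a module over $H^*(X(1))$, and the long exact sequences are
linear up to sign. On $Y_\tau$ the module structure is induced by the
determinant of the representation on $\mb C^m$.

\section{Homology of the filtration quotients}

For $a>1$ put $f(a)=\low Q(a)$. The family defining $Q(a)$ consists of
the reducible subgroups of $\Uni(a)$. By Schur's lemma we may take
$E\cP$ to be the unit sphere in $\mathfrak{su}(a)^{\oplus\infty}$.

\begin{lem}\label{lem:acyclic}
If $a>1$ is not a power of $p$, and in particular if $p=0$, then
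$f(a)=\infty$.
\end{lem}

\begin{proof}
Choose $0<b<a$ with $\binom ab\ne0$ in $\mb F$. The subgroup
$H=\Uni(b)\times\Uni(a-b)$ is reducible, so $\wt E\cP/H$ is
contractible. Since $\chi(\Uni(a)/H)=\binom ab$, the result follows
from (T).
\end{proof}

\begin{lem}\label{lem:p}
If $p>0$, then $f(p)=2p+2$ and $\rH_{2p+2}(Q(p))\cong\mb F_p$.
\end{lem}

\begin{proof}
Let $U=\Uni(p)$, with diagonal torus $T$ and torus normalizer $N$. Bars
denote quotients by the center. Let $E$ be the homotopy pushout of the
$U$-spaces
\[
E\bar U\longleftarrow U\times_NE\bar U\longrightarrow
U\times_NE\Sigma_p.
\]
Its isotropy groups are reducible, so $E\times E\cP\simeq E$. We claim
that $(E\times E\cP)/U\to E\cP/U$ is a homology isomorphism.

By induction over cells it suffices to show that $E/K$ is acyclic for
each isotropy group $K$ of $E\cP$. Such a $K$ is a product of groups
$\Uni(a)$ with $a<p$, so by (T) we may replace it by its maximal torus.
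By (E) it then suffices to show that $E^H$ is acyclic for $H\subset T$.
For central $H$ this space is $E$, which is contractible. Otherwise
$E^H\simeq(U/T)^H/\Sigma_p=(C/T)/W_C$, where $C$ is the centralizer of
$H$ and $W_C$ is its Weyl group. This is acyclic, because $|W_C|$ is
prime to $p$ and $H^*(C/T;\mb Z_{(p)})$ is torsion free with no
invariants in positive degrees. This proves the claim.

Since $E/U$ is the homotopy pushout of
$B\bar U\leftarrow B\bar N\to B\Sigma_p$, there is a long exact sequence
\[
\cdots\to\rH_{i+1}(Q(p))\to H_i(B\bar U,B\bar N)\to
\rH_{i-1}(B\Sigma_p)\to\cdots.
\]
The right-hand map is onto, even from $H_i(BU,BN)$. Indeed, a reduced
class of $B\Sigma_p\subset BN$ can be corrected by a class from $BT$ so
that it dies in $BU$. Therefore
\begin{equation}\label{eq:dim}
\dim\rH_{i+1}(Q(p))=\dim H_i(B\bar U,B\bar N)-\dim\rH_{i-1}(B\Sigma_p).
\end{equation}

For $p=2$ we have $\bar U=\mathrm{SO}(3)$ and $\bar N=\mathrm O(2)$, and
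$H_*(B\bar N)\to H_*(B\bar U)$ is onto. The reduced Poincar\'e series of
$Q(2)$ is then
\[
t^2\left(\frac1{(1-t)(1-t^2)}-\frac1{(1-t^2)(1-t^3)}-\frac t{1-t}\right)
=\frac{t^6}{(1-t)(1-t^3)}.
\]

Let $p$ be odd. Then $\rH_*(B\Sigma_p)$ has one generator in each of the
degrees $2s(p-1)-1$ and $2s(p-1)$, for $s\ge1$. The homology of the
wreath product $N$ is $H_*(\Sigma_p;H_*(BT))$. The group $\Sigma_p$
permutes the monomial basis of $H_*(BT)$, with stabilizers of order prime
to $p$ except for one fixed monomial in each degree $2ps$, $s\ge0$. The
coinvariants map isomorphically to $H_*(BU)$. Hence
\[
H_i(BU,BN)\cong\bigoplus_{s\ge0}\rH_{i-1-2ps}(B\Sigma_p).
\]
Through degree $2p+1$ this has just two generators, in degrees $2p-2$ and
$2p-1$.

The pair $(B\bar U,B\bar N)$ fibers over $K(\mb Z,3)$ with fiber
$(BU,BN)$. Below degree $7$, the base has one homology generator in each
of the degrees $0$ and $3$ and no others. In total degrees at most $2p+1$
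the Serre spectral sequence thus has three generators, in bidegrees
$(0,2p-2)$, $(0,2p-1)$, and $(3,2p-2)$. No differential can enter or
leave these positions. The result follows from \eqref{eq:dim}.
\end{proof}

We next treat repeated sizes. The case $a=1$ concerns quotients of
spheres by tori, whose homology groups were computed in general by Hughes
and Swartz \cite{hs}. We also need the action of $\Sigma_r$.

\begin{lem}\label{lem:rep}
\begin{enumerate}
\item Let $a>1$ and suppose $f=f(a)\ge2$. Then $\low Q(a;r)=f+r-1$. If
$f$ is finite, there is an isomorphism of $\Sigma_r$-modules
\[
\rH^{f+r-1}(Q(a;r))\cong\rH^f(Q(a))\otimes\Lie(r)\otimes\sgn.
\]
\item For $r\ge2$ we have $\low Q(1;r)=r+1$. If $p=2$, the coinvariants
$\rH_5(Q(1;4))_{\Sigma_4}$ vanish.
\item If $p=0$ and $r\ge2$, then in the representation ring of $\Sigma_r$
\[
\rH^{r+1}(Q(1;r))\otimes\sgn=
\Ind_{\Sigma_{r-1}}^{\Sigma_r}\Lie(r-1)-\Lie(r).
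\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\Uni(a)^r$, with center $T^r$. For $i\ne j$, let $E_{ij}$ be the
universal space of the family of subgroups on which the $i$th and $j$th
standard representations are isomorphic. For $\lambda\in\Pi_r$, let
$E_\lambda$ be the product of the $E_{ij}$ with $i,j$ in a common block.
Refinement of partitions gives projection maps. The $H$-fixed set of
$\hocolim_{\lambda\ne\hat0}E_\lambda$ is empty if the $r$ representations
of $H$ are pairwise nonisomorphic. Otherwise it is equivalent to the
nerve of a poset with a greatest element, and so is contractible.

Let $J$ be the smash product of $r$ copies of the space $\wt E\cP$ for
$\Uni(a)$; the center acts trivially on it. Put
$F(\lambda)=(J\wedge E_{\lambda+})/K$. By the previous paragraph,
$Q(a;r)$ is the cofiber of
$\hocolim_{\lambda\ne\hat0}F(\lambda)\to F(\hat0)$. Filtering by the
coarsest partition in a chain gives a $\Sigma_r$-equivariant spectral
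sequence
\begin{equation}\label{eq:ss}
E^1_{s,t}=\bigoplus_{|\lambda|=r-s}\rH_s(P_\lambda)\otimes
\rH_t(F(\lambda))\ \Rightarrow\ \rH_{s+t}(Q(a;r)).
\end{equation}

Let $K^\lambda\subset K$ and $T^\lambda\subset T^r$ consist of the tuples
constant on blocks. There is a $K$-map
$K\times_{K^\lambda T^r}E(T^r/T^\lambda)\to E_\lambda$. If all $r$
representations of $H$ are irreducible, then intertwiners are unique up
to scalars, so this map is an equivalence on $H$-fixed points. It is
therefore an equivalence after smashing with $J$, and
\[
F(\lambda)\simeq Q(a)^{\wedge|\lambda|}\wedge B(T^r/T^\lambda)_+.
\]

For the first part, a partition with $b$ blocks contributes to
\eqref{eq:ss} only in degrees at least $bf+r-b$. For $b\ge2$ this exceeds
$f+r-1$. The bottom group therefore comes from $\hat1$ alone. Since
$\Sigma_r$ acts trivially on $\rH_f(F(\hat1))=\rH_f(Q(a))$, the claim
follows from (L).

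For the second part, let $\chi_1,\ldots,\chi_r$ be the coordinate
characters of $T^r$. If the first $r-1$ are distinct on a subgroup, then
$\chi_r$ agrees there with at most one of them. So the space $\wt E\cP$
for $r$ is the smash product of the one for $r-1$ with the unreduced
suspension of $\coprod_{i<r}S((\chi_r\chi_i^{-1})^{\oplus\infty})$.
Dividing first by the last circle, we find
\[
Q(1;r)\simeq Q(1;r-1)\wedge
\Bigl(\coprod_{i<r}\mb{CP}^\infty\Bigr)^{\diamond}
\]
compatibly with $\Sigma_{r-1}$, where $\diamond$ is unreduced suspension.
The last factor has bottom degree $3$ for $r=2$, and $1$ for $r>2$. Hence
$\low Q(1;r)=r+1$, and the bottom group has dimension $(r-2)!$. For $r=4$
this group is a line tensored with $\rH_0$ of three points. When $p=2$ it
has no coinvariants under a $3$-cycle.

For the third part we may take $F(\lambda)=B(T^r/T^\lambda)_+$. Squaring
in $T^r$ acts on row $2t$ of \eqref{eq:ss} by $2^t$, so the spectral
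sequence degenerates at $E^2$. For a diagram $V$ of vector spaces, write
$C(V)$ for the complex
$\bigoplus_\lambda\rH_*(P_\lambda)\otimes V(\lambda)$. Row $2$ is
$C(\mb Q^r/\mb Q^\lambda)$, where $\mb Q^\lambda$ has the blocks of
$\lambda$ as a basis. The complex of a constant diagram on $\Pi_b$ is
acyclic for $b\ge2$, because $\Pi_b\setminus\{\hat0\}$ has a greatest
element. Thus $E^2_{s,2}\cong H_{s-1}C(\mb Q^\lambda)$.

Filter $\mb Q^\lambda$ by the size of the block. A subset $B$ contributes
$\rH_*(P_{|B|})$ tensored with the constant complex for the complement of
$B$, so only subsets with $|B|\ge r-1$ matter. Therefore $E^2_{r,2}=0$ and
$E^2_{r-1,2}$ are the kernel and cokernel of a map
\[
\rH_{r-1}(P_r)\to\Ind_{\Sigma_{r-1}}^{\Sigma_r}\rH_{r-2}(P_{r-1}).
\]
The cokernel has dimension $r(r-2)!-(r-1)!=(r-2)!$, so it is all of
$\rH_{r+1}(Q(1;r))$. Now apply (L).
\end{proof}

We can now estimate the spaces $Y_\tau$ for a free group. Define
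\begin{gather*}
u(x)=\lfloor x\rfloor+\lceil x\rceil,\\
D_1(n)=2n+3,\qquad D_q(n)=u(n/q)+f(q)\quad(q>1).
\end{gather*}

\begin{lem}\label{lem:count}
Let $G=F_k$ and $n\ge2$, and let $\tau$ have height $q$ and weight $m>n$.
Assume that $f(a)\ge6$ for $1<a\le q$. Then $\low Y_\tau\ge D_q(n)$, for
any covering. If $D_q(n)$ is finite, the inequality is strict unless
\[
\tau=\begin{cases}
[1,n+1]&\text{for }q=1,\\
[q,\lceil n/q\rceil]&\text{for }q\nmid n,\\
[q,n/q]'&\text{for }q>1,\ q\mid n.
\end{cases}
\]
For the identity covering, $q>1$, and $f(q)$ finite, there is a natural
isomorphism
\begin{equation}\label{eq:lie}
\rH^{2r-1+f(q)}(Y_{[q,r]})\cong\rH^{f(q)}(Q(q))\otimes L_r(H^1(T^k)).
\end{equation}
\end{lem}

\begin{proof}
Suppose that the size $a$ occurs in $\tau$ with multiplicities
$d_1,\ldots,d_r$, of sum $e_a$. Put $\delta_a=\sum d_i^2+\low Q(a;r)$. By
Proposition~\ref{prop:van} and \eqref{eq:smash}, we have
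$\low Y_\tau\ge\sum_a\delta_a$. By Lemma~\ref{lem:rep},
\[
\delta_a=2e_a-1+\sum(d_i-1)^2+
\begin{cases}
f(a)&\text{if }a>1,\\
2&\text{if }a=1,\ r\ge2,\\
0&\text{if }a=1,\ r=1.
\end{cases}
\]
If $q=1$, then $e_1=m\ge3$, and so $\delta_1\ge2m+1$, with equality only
for $[1,m]$.

Let $q>1$, and write $m=qe+s$ with $e=e_q$. If $s=0$, then
$u(n/q)\le2e-1$, with equality only if $e-1<n/q<e$. If $s=1$, then
$\delta_1=1$ and $u(n/q)\le2e$, with equality only if $e=n/q$. These give
the stated bound and the two exceptional types.

If $s\ge2$, we claim that $\sum_{a<q}\delta_a\ge2\lceil s/q\rceil+2$. If
$1$ is the only smaller size, then $\delta_1\ge2s$, which suffices.
Otherwise the sum is at least $2\sum_{a<q}e_a+4$, and
$\sum_{a<q}e_a\ge\lceil s/q\rceil$. This proves the claim, and gives
$\low Y_\tau\ge2\lceil m/q\rceil+1+f(q)>D_q(n)$.

Finally, $Z_{[q,r]}=(T^k)^{\wedge r}$ and $W_{[q,r]}=\Sigma_r$. The bottom
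cohomology of $Z_{[q,r]}$ is $H^1(T^k)^{\otimes r}\otimes\sgn$. Tensoring
with the module in Lemma~\ref{lem:rep} and taking invariants gives
\eqref{eq:lie}.
\end{proof}

The remaining values of $f$ are forced by the case $G=\mb Z$, where the
spaces $X(n)$ are known.

\begin{prop}\label{prop:f}
For $p>0$ and $j\ge1$ we have $f(p^j)=3+j(2p-1)$, and the bottom homology
group of $Q(p^j)$ is one-dimensional.
\end{prop}

\begin{proof}
The case $j=1$ is Lemma~\ref{lem:p}. Let $j\ge2$, $q=p^j$, and
$h=3+j(2p-1)$, and assume the result for smaller powers. Apply
Proposition~\ref{prop:filt} to $G=\mb Z$ and the space
\[
X(q)/X(q-1)=\Sym^q(S^1)/\Sym^{q-1}(S^1).
\]
This space is acyclic, since the determinant $\Sym^m(S^1)\to S^1$ is a
homotopy equivalence for $m\ge1$. The last type is $[q,1]$, and
$Y_{[q,1]}=S^1\wedge Q(q)$. Therefore
$\rH_*(Q(q))\cong\rH_*(\mathcal F_{<[q,1]})$.

All other types have height less than $q$, so Lemma~\ref{lem:count}
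applies to them with $n=q-1$. Those whose height is not a power of $p$
contribute nothing. For $1\le i<j$,
\[
D_{q/p^i}(q-1)=h+(2p^i-1)-i(2p-1).
\]
This equals $h$ for $i=1$ and exceeds $h$ for $i\ge2$. Also
$D_1(q-1)=2q+1$ exceeds $h$ unless $q=4$. In that case it equals $h=9$,
but $\rH_9(Y_{[1,4]})=\rH_5(Q(1;4))_{\Sigma_4}=0$ by Lemma~\ref{lem:rep}.

Thus $[q/p,p]$ is the only type contributing in degrees at most $h$, and
the types between it and $[q,1]$ have acyclic quotients. So $Q(q)$ and
$Y_{[q/p,p]}$ have the same homology through degree $h$. By
\eqref{eq:lie}, the group in degree $h$ is dual to
$L_p(\mb F_p)\cong\mb F_p$.
\end{proof}

In particular, the hypothesis $f(a)\ge6$ of Lemma~\ref{lem:count} always
holds.

\section{The Bott sequence in finite rank}

\begin{thm}\label{thm:bott}
Let $G$ be finitely generated and $\epsilon$-stable, and suppose
$1\le i\le3\log_2(\epsilon n)-5$. Then the natural map
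$\pi_iX(n)\to\pi_iR[G]$ is an isomorphism, and there is an exact sequence
\[
\pi_{i-2}\cK G\xrightarrow{\beta}\pi_i\cK G\to\pi_iX(n)\to
\pi_{i-3}\cK G\xrightarrow{\beta}\pi_{i-1}\cK G.
\]
\end{thm}

\begin{proof}
The hypothesis makes every $M_n$ connected. The map of abelian monoids
$\coprod X(n)\to\mb Z\times X(\infty)$ thus has grouplike target, and on
homology it inverts $\pi_0$. It is a group completion, as in
\cite[Section~5]{lawson}, and so $\pi_iX(\infty)\cong\pi_iR[G]$ for
$i\ge1$.

The isotropy groups of $M_n$ are products of unitary groups, so their
classifying spaces are simply connected. By van Kampen's theorem and
induction over cells, $E\Uni(n)\times_{\Uni(n)}M_n\to X(n)$ is an
isomorphism on $\pi_1$. Since $M_n$ has a fixed point, it follows that
$\pi_1M_n\cong\pi_1X(n)$. We may assume $\epsilon n\ge4$, and then
stability gives $\pi_1X(n)\cong\pi_1X(\infty)$.

Apply Proposition~\ref{prop:filt} to the universal cover of $X(\infty)$.
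Let $\tau$ have height $q$ and weight $m>n$. Its multiplicities sum to at
least $m/q$, so $\low Z_\tau\ge t:=\epsilon m/q$. Since
$2p-1\ge3\log_2p$ for all primes, Lemmas~\ref{lem:acyclic} and
\ref{lem:rep} and Proposition~\ref{prop:f} give
$\low Q_\tau\ge3\log_2q$. Now $t-3\log_2t>-3$ for all $t>0$, so
\[
\low Y_\tau\ge t+3\log_2q>3\log_2(\epsilon n)-3.
\]
This holds over every prime field. Letting $N\to\infty$ and using
universal coefficients, we find
$H_i(\wt X(\infty),\wt X(n);\mb Z)=0$ for $i\le3\log_2(\epsilon n)-4$.
Both spaces are simply connected, so the relative Hurewicz theorem gives
the isomorphism. The exact sequence then comes from Lawson's cofiber
sequence.
\end{proof}

\section{Connectivity of the eigenvalue map}

From now on $G=F_k$. The determinant $X(n,k)\to T^k$ is the composite of
$\phi_{n,k}$ with a homotopy equivalence, and
$\det\co X(\infty,k)\to T^k$ is a weak equivalence by \cite{lawson}.
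Rescaling the matrices identifies the pullback of $\mb R^k\to T^k$ to
$X(n,k)$ with $SX(n,k)\times\mb R^k$. So $SX(n,k)$ is the homotopy fiber
of $\phi_{n,k}$, and for this covering
\begin{equation}\label{eq:shift}
\rH_i(SX(n,k))\cong H_{i+1}(\wt X(\infty),\wt X(n)).
\end{equation}
By Lemma~\ref{lem:acyclic} and Proposition~\ref{prop:f}, the number
$\min_qD_q(n)$ equals $c_p(n)+1$ if $p>0$, with $c_p$ as in
\eqref{eq:cp}, and equals $2n+3$ if $p=0$. The relative homology vanishes
below this degree for every covering, by Lemma~\ref{lem:count}. We must
show that a class in this degree survives.

\begin{prop}\label{prop:sharp}
If $k=2$ and $n>p>0$, then $H^{c_p(n)+1}(X(\infty),X(n))\ne0$.
\end{prop}

\begin{proof}
We use the identity covering. Since $c_p(N)\to\infty$, we may replace
$X(\infty)$ by $X(N)$ for a large $N$. Write $\mathcal F$ for the last
stage of the filtration.

We first locate the minimum. For a power $q\ge1$ of $p$ and $x=n/q$,
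\[
D_{pq}(n)-D_q(n)=2p-1-v(x),\qquad v(x)=u(x)-u(x/p).
\]
The function $v$ counts the positive integers prime to $p$, twice if they
are less than $x$ and once if equal to $x$. So $v(x)\ge2p-1$ for
$x\ge p+1$, while $v(x)=2p-2$ for $p-1<x<p+1$, and $v(x)<2p-2$ for
$x\le p-1$.

Let $q$ be the least power of $p$ with $x=n/q<p+1$. Then $q>1$ and $x>1$.
The number $D=D_q(n)$ is the minimum $c_p(n)+1$. For larger powers $q'$
we have $D_{q'}(n)\ge D+2$, except that $D_{pq}(n)=D+1$ when $x>p-1$.

The two projections of $F_2$ onto its cyclic free factors induce
orthogonal idempotents on the reduced cohomology of every subquotient of
$\mathcal F$. Call a class {\em mixed\/} if both kill it. The mixed
classes form a natural direct summand, and are preserved by multiplication
by $H^*(T^2)$. The mixed part of $L_r(\mb F_p^2)$ is zero for $r=1$, and
has dimension $\ell_r(2)$ for $2\le r\le p+1$. Here $\ell_2(2)=1$, and
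$\ell_r(2)\ge2$ for $r\ge3$.

\medskip\noindent{\em Case 1: $q\nmid n$.}
Let $r=\lceil x\rceil$ and $\sigma=[q,r]$, so that $2\le r\le p+1$ and
$D=2r-1+f(q)$. By \eqref{eq:lie}, $\rH^D(Y_\sigma)\cong L_r(\mb F_p^2)$.
We will extend a nonzero mixed class $\alpha$ from $Y_\sigma$ to
$\mathcal F/\mathcal F_{<\sigma}$.

A later type of height $q$ has weight greater than $rq$, and
$D_q(rq)=D+1$. By Lemma~\ref{lem:count}, all types after $\sigma$
therefore have $\low Y_\tau\ge D+1$. Equality is possible only for
$\sigma'=[q,r]'$ and for
\[
\sigma''=\begin{cases}
[pq,1]&\text{if }r=p,\\
[pq,2]&\text{if }r=p+1.
\end{cases}
\]

There is no obstruction at $\sigma'$. To see this, let
$B=\mathcal F_{\sigma'}/\mathcal F_\sigma$. The map
$\rH^i(Y_{\sigma'})\to\rH^i(B)$ is bijective for $i=D+1$ and injective for
$i=D+2$. On $Y_\sigma$ the determinant is $(z_1\cdots z_r)^q$, where
$z_i\in T^2$. This is the $q$th power of a $\Sigma_r$-invariant map, so
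every $\xi\in H^1(T^2)$ acts as zero. On
$Y_{\sigma'}=Y_\sigma\wedge T^2$ the determinant is
$(z_1\cdots z_r)^qz_0$, so $\xi$ acts by multiplication on the last
factor. The coboundary of $\alpha$ is thus an element of
\[
\rH^{D+1}(B)\cong\rH^D(Y_\sigma)\otimes H^1(T^2)
\]
whose product with every $\xi$ is zero. The cup product pairing on
$H^1(T^2)$ is nondegenerate, so the coboundary vanishes.

Extensions in degree $D$ are unique, and the only remaining obstruction is
at $\sigma''$. It is a linear map from the mixed part of $L_p$ to that of
$L_1$, or from the mixed part of $L_{p+1}$ to that of $L_2$. In both cases
the source has larger dimension. So some nonzero mixed $\alpha$ extends to
$\mathcal F/\mathcal F_{<\sigma}$. Its image in $\rH^D(\mathcal F)$ is
nonzero, because $\rH^{D-1}(\mathcal F_{<\sigma})=0$.

\medskip\noindent{\em Case 2: $n=rq$.}
Here $2\le r\le p$. Since $(n-1)/(q/p)\ge2p-1\ge p+1$, Case 1 applies to
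$n-1$ with the same $q$ and $r$. It gives a nonzero mixed class
$\alpha\in H^{D-1}(X(\infty),X(n-1))$, of the lowest possible degree,
which comes from $\mathcal F/\mathcal F_{<\sigma}$. Let
$\xi\in H^1(T^2)$ be the first coordinate class.

We claim that $\xi\alpha\ne0$. There is an isomorphism of
$H^*(T^2)$-modules
\[
H^{*+1}(X(\infty),X(n-1))\cong H^*(X(n-1))/{\det}^*H^*(T^2).
\]
Multiplying the first matrix by scalars is a circle action on $X(n-1)$. It
gives a derivation $\partial$ of degree $-1$ which preserves
${\det}^*H^*(T^2)$ and satisfies $\partial\xi=n-1$. In the quotient
$\partial\alpha=0$ for degree reasons, so
$\partial(\xi\alpha)=(n-1)\alpha$. This is nonzero because $p\mid n$.

Next, the points of weight at most $n$ form a subfunctor in the proof of
Proposition~\ref{prop:filt}. Restrict $\xi\alpha$ to the corresponding
subspace of $\mathcal F/\mathcal F_{<\sigma}$, which is filtered by the
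types $\tau\ge\sigma$ of weight $n$. The restriction is a mixed class of
degree $D$, and it vanishes on $Y_\sigma$. The only other type that can
contribute in this degree is $[pq,1]$, whose mixed part there is zero. So
the restriction is zero, and $\xi\alpha$ vanishes on $(X(n),X(n-1))$. It
therefore comes from a nonzero class in $H^D(X(\infty),X(n))$.
\end{proof}

\begin{thm}\label{thm:free}
Let $n,k\ge2$.
\begin{enumerate}
\item $\rH_i(SX(n,k);\mb Q)=0$ for $i<2n+2$, and
\[
\dim H_{2n+2}(SX(n,k);\mb Q)=k\,\ell_n(k)-\ell_{n+1}(k).
\]
This number is positive unless $k=2$ and $n\in\{2,4,6\}$.
\item For every prime $p$, we have $\rH_i(SX(n,k);\mb F_p)=0$ for
$i<c_p(n)$. The group in degree $c_p(n)$ is nonzero, except possibly when
$k=2$, $n\in\{2,4,6\}$, and $p\ge n$.
\end{enumerate}
\end{thm}

\begin{proof}
The vanishing statements were established after \eqref{eq:shift}. Put
$b_n(k)=k\ell_n(k)-\ell_{n+1}(k)$.

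To find the Betti number, use the covering pulled back from the $n$th
power map of $T^k$. Then $\wt X(n)\cong SX(n,k)\times T^k$ and
$\wt X(\infty)\simeq T^k$, so rationally
\[
H^{2n+2}(SX(n,k))\cong H^{2n+3}(\wt X(\infty),\wt X(n)).
\]
Only types of height one contribute. Those before $\sigma=[1,n+1]$ have
$\low Y_\tau\ge2n+4$, and those after it have $\low Y_\tau\ge2n+5$. The
group is therefore $\rH^{2n+3}(Y_\sigma)$. With complex coefficients,
\[
\rH^{n+1}(Z_\sigma)\cong\bigoplus_\chi
H^1(T^k,\{1\};\chi)^{\otimes(n+1)}\otimes\sgn,
\]
where $\chi$ runs over the rank one local systems with $\chi^n$ trivial.
The space $H^1(T^k,\{1\};\chi)$ has dimension $k$ for trivial $\chi$, and
dimension $1$ otherwise. By Lemma~\ref{lem:rep} and (L), the Betti number
is $b_n(k)+(n^k-1)b_n(1)$, and $b_n(1)=0$.

Since $SX(n,k)$ is a retract of $SX(n,k+1)$, the number $b_n(k)$ is
nondecreasing in $k$. The bounds
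$2^r-2^{\lfloor r/2\rfloor+1}\le r\ell_r(2)\le2^r$ show that $b_n(2)>0$
once $2^{\lceil n/2\rceil-1}>n+1$, which holds for $n\ge9$. For
$n=2,\ldots,8$ the values of $b_n(2)$ are $0,1,0,3,0,6,4$. For $n=2,4,6$
the values of $b_n(3)$ are $1,6,36$. This proves the first part.

If $n\le p$, then $c_p(n)=2n+2$, and the second part follows from the
first. If $n>p$, Proposition~\ref{prop:sharp} gives
$H_{c_p(n)+1}(X(\infty,2),X(n,2))\ne0$. As this is the lowest degree, the
group consists of the $\mb Z^2$-coinvariants of the group in
\eqref{eq:shift}. So $\rH_{c_p(n)}(SX(n,2))\ne0$, and retraction gives the
result for all $k\ge2$.
\end{proof}

\begin{cor}\label{cor:exact}
Let $n,k\ge2$ with $(n,k)\ne(2,2)$, and define $c(n)$ by \eqref{eq:c}. The
first nonzero homotopy group of $SX(n,k)$ is in degree $c(n)$. The
eigenvalue map $\phi_{n,k}$ and the map $X(n,k)\to\Omega^\infty R[F_k]$
are isomorphisms on $\pi_i$ for $1\le i<c(n)$, and are not injective on
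$\pi_{c(n)}$.
\end{cor}

\begin{proof}
The space $SX(n,k)$ is the quotient of a simply connected closed manifold
by a compact connected group. It is therefore simply connected, with
finitely generated homology. By the Hurewicz theorem we need only find the
first degree in which it has reduced mod $p$ homology for some $p$.

As in Proposition~\ref{prop:sharp}, we have $c_p(n)=2+u(x)+j(2p-1)$, where
$j$ is least with $x=n/p^j<p+1$. For $p=2$ this gives the first three
lines of \eqref{eq:c}, with $c_2(17)=16$. In particular $c_2$ is
nondecreasing, and $c_2(n)<3\log_2n+4$.

Suppose that $c_p(n)\le c_2(n)-1$ for an odd prime $p$. Then $j\ge1$,
$x>1$, and
\[
j(2p-1-3\log_2p)<1+3\log_2x-u(x).
\]
The right side is less than $1$ on $(1,2)$, less than $0.76$ on $(2,3)$,
and at most $0$ for all other $x>1$. The left side exceeds $2$ for
$p\ge5$, and exceeds $0.24j$ for $p=3$. So $p=3$, and there are two
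possibilities.
\begin{itemize}
\item $1<x<2$ and $j\le4$. Then $c_3(n)=10,15,20,25$, with
$n\le5,17,53,161$ respectively. At these four bounds $c_2$ takes the
values $10,16,20,25$, and $c_2(16)=15$.
\item $2<x<3$ and $j\le3$. Then $c_3(n)=12,17,22$, with $n\le8,26,80$
respectively. At these bounds $c_2$ takes the values $12,17,22$.
\end{itemize}
The only solution is $n=17$, where $c_3(17)=15$. Hence
$c(n)=\min_pc_p(n)$, and the minimum is attained at $p=2$, or at $p=3$ if
$n=17$. Theorem~\ref{thm:free} gives nonvanishing at this prime.
\end{proof}

Since $c(n)<3\log_2n+4$, the range in Theorem~\ref{thm:bott} is optimal up
to an additive constant. The $\mathrm{SL}_n(\mb C)$-character variety of
$F_k$ deformation retracts onto $SX(n,k)$ \cite{fl}, so the statements
about $SX(n,k)$ hold for that variety as well.

\section{Example computations}

\subsection{Free groups}

We have $c(2)=6$ and $c(3)=8$, with $b_2(k)=\binom k3$ and $b_3(2)=1$.
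This agrees with the homeomorphisms $SX(2,3)\cong S^6$ and
$SX(3,2)\cong S^8$ in \cite{fl}.

For $n\ge4$ we have $c(n)<2n+2$, so the first nonzero homotopy group is
finite. For every $k\ge2$, the group $\pi_9SX(4,k)$ is a nontrivial
$2$-group, and $\pi_{15}SX(17,k)$ is a nontrivial $3$-group. The reduced
homology of $SX(1024,k)$ begins in degree $33$, while its reduced rational
homology begins in degree $2050$.

We have not determined the structure of these finite groups. Nor have we
found the first nonzero rational homology of $SX(4,2)$ and $SX(6,2)$,
where the group in degree $2n+2$ vanishes.

\subsection{Surface groups}

Let $G=\pi_1S$, where $S$ is a closed orientable surface of genus $g\ge1$.
The space of flat unitary connections on the trivial rank $n$ bundle is
$2g(n-1)$-connected, and is a principal bundle over $M_n$ for the based
gauge group \cite{ramrasym}. So the classifying map from $M_n$ to the
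trivial component of $\Map_*(S,B\Uni(n))$ is $(2n-1)$-connected. Since
$B\Uni(n-1)\to B\Uni(n)$ is $(2n-1)$-connected, the pair $(M_n,M_{n-1})$
is $(2n-3)$-connected for $n\ge2$. Thus $G$ is $1$-stable. This property
passes to free products, because $\Hom(-,\Uni(n))$ turns them into
products.

Ramras \cite{ramrasst} showed that $X(\infty)\simeq\Sym^\infty(S)$.
Theorem~\ref{thm:bott} now gives the homotopy groups of the moduli space
of flat $\Uni(n)$-connections itself in a range:
\[
\pi_i\bigl(\Hom(\pi_1S,\Uni(n))/\Uni(n)\bigr)\cong H_i(S;\mb Z)
\qquad\text{for }1\le i\le3\log_2n-5.
\]

\begin{thebibliography}{99}

\bibitem{al} G.~Arone and K.~Lesh, Filtered spectra arising from
permutative categories, {\em J. Reine Angew. Math.} 604 (2007), 73--136.

\bibitem{baird} T.~Baird, {\em The moduli space of flat $G$-bundles over a
nonorientable surface}, Ph.D. thesis, University of Toronto, 2008.

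\bibitem{elmendorf} A.~D. Elmendorf, Systems of fixed point sets,
{\em Trans. Amer. Math. Soc.} 277 (1983), 275--284.

\bibitem{fl} C.~Florentino and S.~Lawton, The topology of moduli spaces of
free group representations, {\em Math. Ann.} 345 (2009), 453--489.

\bibitem{flr} C.~Florentino, S.~Lawton, and D.~Ramras, Homotopy groups of
free group character varieties, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}
17 (2017), 143--185.

\bibitem{fresse1} B.~Fresse, On the homotopy of simplicial algebras over
an operad, {\em Trans. Amer. Math. Soc.} 352 (2000), 4113--4141.

\bibitem{fresse2} B.~Fresse, Koszul duality of operads and homology of
partition posets, {\em Contemp. Math.} 346 (2004), 115--215.

\bibitem{glr} C.~Gu\'erin, S.~Lawton, and D.~Ramras, Bad representations
and homotopy of character varieties, arXiv:1908.02915.

\bibitem{hs} M.~Hughes and E.~Swartz, Quotients of spheres by linear
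actions of tori, arXiv:1205.6387.

\bibitem{lawson} T.~Lawson, The Bott cofiber sequence in deformation
$K$-theory and simultaneous similarity in $\Uni(n)$, {\em Math. Proc.
Cambridge Philos. Soc.} 146 (2009), 379--393.

\bibitem{lmm} L.~G. Lewis, J.~P. May, and J.~McClure, Ordinary
$RO(G)$-graded cohomology, {\em Bull. Amer. Math. Soc.} 4 (1981),
208--212.

\bibitem{miller} H.~Miller, Stable splittings of Stiefel manifolds,
{\em Topology} 24 (1985), 411--419.

\bibitem{parksuh} D.~H. Park and D.~Y. Suh, Linear embeddings of
semialgebraic $G$-spaces, {\em Math. Z.} 242 (2002), 725--742.

\bibitem{ramrasym} D.~Ramras, Yang--Mills theory over surfaces and the
Atiyah--Segal theorem, {\em Algebr. Geom. Topol.} 8 (2008), 2209--2251.

\bibitem{ramrasst} D.~Ramras, The stable moduli space of flat connections
over a surface, {\em Trans. Amer. Math. Soc.} 363 (2011), 1061--1100.

\bibitem{rs} D.~Ramras and M.~Stafa, Homological stability for spaces of
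commuting elements in Lie groups, arXiv:1805.01368.

\end{thebibliography}
\end{document}
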